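\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Atoms of representations of Cuntz algebras]{Atoms of representations of Cuntz algebras: a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a representation of the Cuntz algebra $\OO_N$ has a finite dimensional cyclic subspace $M$ invariant under the operators $S_i^*$. Dutkay, Haussermann and Jorgensen proved that the associated projection valued measure has no atoms at non-periodic words, and that its atoms at cyclic words lie in $M$. We give a short proof, based on Parseval's identity, in which both conclusions are read off from one formula for the dimension of an atom. We also derive the classification of purely atomic representations and the criterion for them to be permutative.
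\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation of the Cuntz algebra $\OO_N$ \cite{Cu77} is a family of $N$ isometries $S_i$ whose ranges form an orthogonal decomposition of a Hilbert space $\HH$. There is no reasonable parametrization of all such families, and the theory proceeds through special classes. One of the most useful consists of the representations generated by a finite dimensional subspace $M$ invariant under the adjoints $S_i^*$. These arise from finitely correlated states \cite{BJKW00}, from compactly supported wavelets \cite{BEJ00}, and from dilations of tuples of matrices \cite{DKS01}.

Every representation determines a projection valued measure $P$ on the space of infinite words. Dutkay, Haussermann and Jorgensen \cite[Theorem 3.2]{DHJ15} located the atoms of $P$ in the presence of such a subspace: non-periodic words carry no atoms, and the atom at a cyclic word is contained in $M$. This is their main result on invariant subspaces, and it underlies their applications to wavelets and finitely correlated states. Their proof decomposes $\HH$ into orthogonal layers by iterating an endomorphism of $B(\HH)$, and deduces that the $S_i^*$ drive every vector towards $M$. It then treats the two conclusions by separate contradiction arguments with convergent subsequences. The second of these also needs an invariant orthogonal splitting of the atom.

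Compactness is also the tool in the closest related work. Davidson, Kribs and Shpigel \cite[Lemma 4.1, Corollary 4.2]{DKS01} use it to show that every nonzero closed $S_i^*$-invariant subspace meets $M$; for a recent form of that argument see \cite{BE26}. For $N=2$, Brothier and Wijesena \cite{BW26} study atoms by working inside $M$. They show that only eventually periodic words occur, bound the periods by $\dim M$, and decompose the atomic part into irreducibles.

We count dimensions instead. Give the word $\omega$ the weight $\mu(\omega)=\operatorname{Tr}(P_MP(\omega))$. The weights add up to at most $\dim M$, and if $\sigma$ is the shift, then
$$\dim P(\omega)\HH=\lim_{n\to\infty}\mu(\sigma^n\omega).$$
For a non-periodic word the right side is the limit of the terms of a convergent series, so it is $0$. For a cyclic word it is $\mu(\omega)$, and this forces $P(\omega)\HH\subset M$. The layers, the splitting of the atom and both compactness arguments are no longer needed.

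The two elementary lemmas that precede the count are known, and we prove them directly. Lemma \ref{lem:atoms} is essentially \cite[Lemma 3.3]{DHJ15}. Lemma \ref{lem:attract} is a weak form of \cite[Lemma 3.4]{DHJ15}; see also \cite[Section 4]{DKS01} and \cite[Lemma 5.2]{Jor03}. The weights are the point masses of the trace of the matrix valued measure in \cite[Section 5.2]{DHJ15}. The contribution of this note is the dimension formula and its use to prove the theorem.

Section 2 contains the definitions. The theorem is stated and proved in Section 3 (Theorem \ref{th:main}), using no outside result on Cuntz algebras. In Section 4 we obtain the classification and permutativity results of \cite{DHJ15} from a single normal form, and combine them with Theorem \ref{th:main}. Section 5 gives examples which show the limits of the theorem.

\medskip
{\bf Notation:} $P_M$ is the orthogonal projection onto a closed subspace $M$, and $I$ is the identity operator. Numbered statements in the references are cited from the arXiv versions.

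\section{Representations of $\OO_N$}

We follow the terminology of \cite{DHJ15}, in which ``periodic'' means eventually periodic. Fix $N\geq2$ and let $\bz_N=\{0,\dots,N-1\}$.

\begin{definition}
A {\it representation of $\OO_N$} on a Hilbert space $\HH$ is a family of operators $(S_i)_{i\in\bz_N}$ such that
$$S_i^*S_j=\delta_{ij}I,\qquad \sum_{i\in\bz_N}S_iS_i^*=I.$$
For a finite word $w=w_1\dots w_n$ over $\bz_N$, of length $|w|=n$, put $S_w=S_{w_1}\cdots S_{w_n}$. The empty word gives $I$. If $|u|=|w|$, then $S_u^*S_w=\delta_{uw}I$.
\end{definition}

\begin{definition}
Let $\KK$ be the set of infinite words $\omega=\omega_1\omega_2\dots$ over $\bz_N$. Write $\omega|n=\omega_1\dots\omega_n$ and $\sigma\omega=\omega_2\omega_3\dots$. The word $\omega$ is {\it non-periodic} if the words $\sigma^n\omega$, $n\geq0$, are distinct, and {\it periodic} otherwise. It is {\it cyclic} if $\sigma^p\omega=\omega$ for some $p\geq1$. Thus the cyclic words are the words $\underline w=www\dots$, with $w$ finite and nonempty.
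\end{definition}

\begin{definition}
A closed subspace $M\subset\HH$ is {\it $S_i^*$-invariant} if $S_i^*M\subset M$ for all $i$. It is {\it cyclic} if the vectors $S_uS_w^*m$, with $u,w$ finite words and $m\in M$, span a dense subspace of $\HH$.
\end{definition}

\begin{definition}
The {\it projection valued measure} $P$ of the representation assigns $S_wS_w^*$ to the set of words that begin with $w$. By continuity from above, $P(\omega):=P(\{\omega\})$ is the projection onto
\begin{equation}\label{eq:atom}
\HH_\omega=\bigcap_{n\geq0}S_{\omega|n}\HH .
\end{equation}
When $\HH_\omega\neq0$, both $\omega$ and $\HH_\omega$ are called an {\it atom}. We use nothing else about $P$, so \eqref{eq:atom} may be taken as the definition of $P(\omega)$.
\end{definition}

\section{$S_i^*$-invariant spaces}

The adjoints move an atom along the shift without changing its dimension, and they bring it closer and closer to $M$. The proof below compares these two facts with the dimension of $M$.

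\begin{theorem}[{\cite[Theorem 3.2]{DHJ15}}]\label{th:main}
Let a representation of $\OO_N$ on $\HH$ have a finite dimensional, cyclic, $S_i^*$-invariant subspace $M$. Then $P(\omega)=0$ for every non-periodic word $\omega$, and $P(\omega)\HH\subset M$ for every cyclic word $\omega$.
\end{theorem}

We begin with the two lemmas. The first holds in any representation.

\begin{lemma}\label{lem:atoms}
The spaces $\HH_\omega$ are mutually orthogonal. For each finite word $w$, the operator $S_w$ maps $\HH_\omega$ unitarily onto $\HH_{w\omega}$, with inverse $S_w^*$.
\end{lemma}

\begin{proof}
If $\omega\neq\eta$, then $\omega|n\neq\eta|n$ for some $n$, so $S_{\omega|n}\HH\perp S_{\eta|n}\HH$. Since $S_w$ is an isometry, $S_w\HH_\omega=\bigcap_nS_wS_{\omega|n}\HH=\HH_{w\omega}$.
\end{proof}

\begin{lemma}\label{lem:attract}
For all $\omega\in\KK$ and $v\in\HH$, we have $(I-P_M)S_{\omega|n}^*v\to0$.
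\end{lemma}

\begin{proof}
The operators $(I-P_M)S_{\omega|n}^*$ are contractions, so by cyclicity it suffices to take $v=S_uS_w^*m$ with $m\in M$. For $n\geq|u|$, the operator $S_{\omega|n}^*S_u$ is either $0$ or a (possibly empty) product of adjoints $S_i^*$. Hence $S_{\omega|n}^*v\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(f_k)$ be an orthonormal basis of $M$, and let $(e_j)$ be any orthonormal basis of $\HH_\omega$. By Parseval's identity,
\begin{equation}\label{eq:mu}
\mu(\omega):=\sum_k\|P(\omega)f_k\|^2=\sum_{j,k}|\ip{e_j}{f_k}|^2=\sum_j\|P_Me_j\|^2 .
\end{equation}
The projections $P(\omega)$ are mutually orthogonal, so the first expression gives
\begin{equation}\label{eq:total}
\sum_{\omega\in\KK}\mu(\omega)\leq\dim M .
\end{equation}
By Lemma \ref{lem:atoms}, $(S_{\omega|n}^*e_j)_j$ is an orthonormal basis of $\HH_{\sigma^n\omega}$, so the last expression gives
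$$\mu(\sigma^n\omega)=\sum_j\|P_MS_{\omega|n}^*e_j\|^2 .$$
Each term is at most $1$, and tends to $1$ by Lemma \ref{lem:attract}. Applying this to finite subsums and using \eqref{eq:total}, we see that there are at most $\dim M$ terms. Therefore
\begin{equation}\label{eq:dim}
\lim_{n\to\infty}\mu(\sigma^n\omega)=\dim\HH_\omega<\infty .
\end{equation}

If $\omega$ is non-periodic, the words $\sigma^n\omega$ are distinct. By \eqref{eq:total} the limit is $0$, so $\HH_\omega=0$.

If $\omega$ is cyclic, then $\sigma^n\omega=\omega$ for infinitely many $n$, so the limit is $\mu(\omega)$. Thus $\sum_j\|P_Me_j\|^2=\dim\HH_\omega$. Every term must then equal $1$, that is, every $e_j$ lies in $M$.
\end{proof}

\begin{remark}
The proof uses neither the relation $\sum_iS_iS_i^*=I$ nor the finiteness of the alphabet. With atoms defined by \eqref{eq:atom}, the theorem and formula \eqref{eq:dim} hold for any family of isometries with orthogonal ranges. This covers the Cuntz--Toeplitz algebras and $\OO_\infty$.
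\end{remark}

The theorem reduces the search for atoms to finitely many eigenvalue problems on $M$; compare \cite{BW26}.

\begin{corollary}\label{cor:matrix}
Under the hypotheses of Theorem \ref{th:main}, the atoms are the words $u\underline w$, where $u$ is a finite word, $1\leq|w|\leq\dim M$ and $\HH_{\underline w}\neq0$. The space $\HH_{\underline w}$ is spanned by the eigenvectors of $S_w^*|_M$ whose eigenvalues have modulus $1$.
\end{corollary}

\begin{proof}
Every atom is periodic, hence of the form $u\underline w$. By Lemma \ref{lem:atoms}, $u\underline w$ is an atom exactly when $\underline w$ is. A cyclic atom of least period $p$ has $p$ distinct shifts, and these give $p$ orthogonal nonzero subspaces of $M$. So $p\leq\dim M$.

The operator $S_w^*$ is unitary on the finite dimensional space $\HH_{\underline w}\subset M$, so this space is spanned by eigenvectors of the stated kind. Conversely, if $S_w^*v=\lambda v$ with $|\lambda|=1$, then $\|(S_w^n)^*v\|=\|v\|$ for all $n$. Hence $v\in\bigcap_nS_w^n\HH=\HH_{\underline w}$.
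\end{proof}

\section{Atomic and permutative representations}

Permutative representations were introduced by Bratteli and Jorgensen \cite{BJ99}. Davidson and Pitts \cite{DP99} classified the representations that permute a basis up to scalars. Purely atomic representations were classified in \cite[Proposition 4.5, Corollaries 4.7 and 4.8]{DHJ15}, and the permutative ones among them were identified in \cite[Theorems 4.12--4.14]{DHJ15}; see \cite{FGJKP18} for higher-rank graphs. The statements in this section are therefore known. We derive them from Lemma \ref{lem:atoms} by the standard device of a spanning tree, which treats the periodic and non-periodic cases together.

\begin{definition}
A representation is {\it purely atomic} if $\HH=\bigoplus_\omega\HH_\omega$. It is {\it permutative} if some orthonormal basis of $\HH$ is mapped into itself by every $S_i$.

Two words $\omega,\eta$ lie in the same {\it orbit} if $\sigma^k\omega=\sigma^l\eta$ for some $k,l\geq0$. In each orbit $\Omega$ fix a base point $\omega$, chosen cyclic if $\Omega$ consists of periodic words. Given a representation, put $E_\Omega=\HH_\omega$ and define a unitary $U_\Omega$ on $E_\Omega$ as follows. If $\omega=\underline w$ with $w$ as short as possible, $U_\Omega$ is the restriction of $S_w$. If $\omega$ is non-periodic, $U_\Omega=I$.
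\end{definition}

\begin{definition}
Let $\Omega$ be an orbit with base point $\omega$, and let $U$ be a unitary on a Hilbert space $E$, with $U=I$ if $\omega$ is non-periodic. The {\it model} $\pi(\Omega,U)$ acts on $\ell^2(\Omega)\otimes E$ by
$$T_i(\delta_\eta\otimes v)=\begin{cases}\delta_{i\eta}\otimes Uv&\text{if }i\eta=\omega,\\ \delta_{i\eta}\otimes v&\text{otherwise.}\end{cases}$$
The map $(i,\eta)\mapsto i\eta$ is a bijection from $\bz_N\times\Omega$ to $\Omega$. Hence this is a representation of $\OO_N$, and the space \eqref{eq:atom} at $\eta\in\Omega$ is $\delta_\eta\otimes E$.
\end{definition}

\begin{theorem}\label{th:model}
Every purely atomic representation is unitarily equivalent to $\bigoplus_\Omega\pi(\Omega,U_\Omega)$. Moreover:
\begin{enumerate}
\item In this form, the intertwiners between two purely atomic representations are the bounded operators $\bigoplus_\Omega I\otimes Y_\Omega$, where $Y_\Omega:E_\Omega\to\tilde E_\Omega$ and $Y_\Omega U_\Omega=\tilde U_\Omega Y_\Omega$.
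\item Two purely atomic representations are unitarily equivalent if and only if $U_\Omega$ and $\tilde U_\Omega$ are unitarily equivalent for every $\Omega$. A nonzero purely atomic representation is irreducible if and only if $\sum_\Omega\dim E_\Omega=1$.
\item A representation is permutative if and only if it is purely atomic and each $U_\Omega$ permutes some orthonormal basis of $E_\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an orbit $\Omega$ with base point $\omega$. Make $\Omega$ a connected graph by drawing, for each $\eta\in\Omega$, an edge $a_\eta$ between $\eta$ and $\sigma\eta$; loops and double edges are allowed. A circuit has as many edges as vertices, so it contains $a_\eta$ for each of its vertices $\eta$. Its vertex set is therefore finite and $\sigma$-invariant. If $\omega$ is non-periodic, it follows that the graph is a tree. If $\omega$ is cyclic, of least period $p$, the only circuit is $\omega,\sigma\omega,\dots,\sigma^p\omega$, and deleting $a_\omega$ leaves a tree.

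By Lemma \ref{lem:atoms}, the edge $a_\eta$ carries the unitary $S_{\eta_1}:\HH_{\sigma\eta}\to\HH_\eta$. Compose these unitaries and their inverses along the path in the tree from $\omega$ to $\eta$, to get a unitary $W_\eta:E_\Omega\to\HH_\eta$. Then $S_{\eta_1}W_{\sigma\eta}=W_\eta$ for every edge $a_\eta$ of the tree. For the deleted edge we have $W_{\sigma\omega}=S_{\omega_2}\cdots S_{\omega_p}|_{E_\Omega}$, so $S_{\omega_1}W_{\sigma\omega}=W_\omega U_\Omega$. Thus $\delta_\eta\otimes v\mapsto W_\eta v$ is a unitary onto $\bigoplus_{\eta\in\Omega}\HH_\eta$ that carries $T_i$ to $S_i$. Summing over the orbits proves the first assertion.

(i) By \eqref{eq:atom}, an intertwiner maps $\HH_\eta$ into $\tilde\HH_\eta$. In the models it is thus given by operators $Y_\eta:E_\Omega\to\tilde E_\Omega$, $\eta\in\Omega$. Intertwining the $T_i$, or their adjoints, means that $Y_\eta=Y_{\sigma\eta}$ on the edges of the tree and $Y_\omega U_\Omega=\tilde U_\Omega Y_{\sigma\omega}$ on the deleted edge. Since the tree is connected, this is the stated condition.

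(ii) This follows from (i), because a unitary on a nonzero space has scalar commutant only in dimension one.

(iii) If each $U_\Omega$ permutes a basis $B_\Omega$, the vectors $\delta_\eta\otimes b$, with $\eta\in\Omega$ and $b\in B_\Omega$, form a permutative basis. Conversely, let $B$ be a permutative basis. For each $n$, the sets $S_uB$ with $|u|=n$ are disjoint subsets of $B$ whose union has dense span, so they partition $B$. These partitions are nested, so each vector of $B$ lies in some $\HH_\eta$. Hence the representation is purely atomic, and $B\cap E_\Omega$ is a basis of $E_\Omega$. The unitary $U_\Omega$ maps this basis into itself, and therefore onto itself.
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollaries 4.19 and 4.20]{DHJ15}}]
A purely atomic representation has a finite dimensional, cyclic, $S_i^*$-invariant subspace if and only if all its atoms are periodic and $M_0=\bigoplus_{\omega\text{ cyclic}}\HH_\omega$ is finite dimensional. In that case $M_0$ is the smallest such subspace, and the representation is a finite direct sum of irreducible models.
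\end{corollary}

\begin{proof}
Theorem \ref{th:main} gives the necessity, and shows that every such subspace contains $M_0$. By Lemma \ref{lem:atoms}, $M_0$ is $S_i^*$-invariant, and it is cyclic when all atoms are periodic. For the last assertion, diagonalize the finitely many unitary matrices $U_\Omega$ with $E_\Omega\neq0$ and apply Theorem \ref{th:model}.
\end{proof}

\section{Examples}

The first example shows why the limit appears in \eqref{eq:dim}. The second shows the role of finite dimensionality.

\begin{example}
On $\ell^2(\bz)$ let $S_0\delta_k=\delta_{2k}$ and $S_1\delta_k=\delta_{2k+1}$. The span $M$ of $\delta_0$ and $\delta_{-1}$ is cyclic and $S_i^*$-invariant. By Corollary \ref{cor:matrix}, $\HH_{\underline0}=\bc\delta_0$ and $\HH_{\underline1}=\bc\delta_{-1}$. The atom $\HH_{1\underline0}=\bc\delta_1$ is orthogonal to $M$, so its weight is $0$, while its shifts all have weight $1$. In particular, ``cyclic word'' cannot be replaced by ``periodic word'' in Theorem \ref{th:main}.
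\end{example}

\begin{example}
This is a variant of \cite[Example 3.5]{DHJ15}. Take the model $\pi(\Omega,U)$, where $\Omega$ is the orbit of $\underline0$ and $U\delta_k=\delta_{k+1}$ on $E=\ell^2(\bz)$. The closed span $M$ of the vectors $\delta_{\underline0}\otimes\delta_k$, $k\leq0$, is cyclic and invariant under the $T_i^*$. It is a proper subspace of the atom $\delta_{\underline0}\otimes E$. The equality $\mu(\underline0)=\dim\HH_{\underline0}$ still holds, but both sides are infinite, so it no longer forces the terms of \eqref{eq:mu} to equal $1$.
\end{example}

\end{document}
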